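\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Quantized Radii and Closed Timelike Curves\\ in Finite Rotating Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bock found in several rotating space-times that the circles whose time gap is a multiple of a fixed period avoid the regions with closed timelike curves (CTCs). We determine how far this extends to isolated, nonsingular, stationary and axisymmetric bodies. If the metric is circular and space is $\R^3$, the null energy condition excludes CTCs altogether. This covers the exact rigidly rotating disk of dust. Neither circularity nor the topology can be dropped. We construct a smooth, geodesically complete metric on $\R^4$ that is Schwarzschild outside a finite radius, obeys the dominant and strong energy conditions, and has a CTC through every event. Infinitely many of its quantized circles are themselves CTCs. A second such example is circular, and its space has one handle.
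\end{abstract}

\section{INTRODUCTION}
Rotation disturbs the global notion of time in two ways. Clocks synchronized step by step around a circle disagree at the end by a time gap, and in a strong field the circle may become a closed timelike curve (CTC). Bock \cite{bock} proposed that the two effects are linked. He required the gap to be an integer multiple of a period $t^\ast$, a rule related to de Broglie's quantum condition (see also \cite{ruggiero}). He found that the resulting radii avoid the acausal regions of a rotating frame, of the Kerr-Newman metric, and of a dust disk in the Newtonian limit. He suggested that this is a form of chronology protection and asked whether it persists in other solutions.

For isolated bodies this leads to an older problem. The classical solutions with CTCs are infinite in extent \cite{vanstockum,godel} or singular \cite{carter}, and Tipler \cite{tipler74} suggested that a finite rotating cylinder could also act as a time machine. The theorems of Tipler \cite{tipler76}, Hawking \cite{hawking}, and Graham and Olum \cite{grahamolum}, reviewed in \cite{kontou}, restrict the creation of CTCs from an initial surface. They do not apply to a stationary body that has always had them. Ori's models \cite{ori05,ori07} are asymptotically flat and obey the energy conditions, but they do not provide a complete space-time. Krasnikov's model \cite{krasnikov} is nonsingular and obeys the weak energy condition, but its exterior is cosmological. The model of Fermi and Pizzocchero \cite{fermi} is regular and localized, but violates the energy conditions.

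For stationary, rotationally symmetric sources in $2+1$ dimensions, Menotti and Seminara \cite{menotti} and Raeymaekers \cite{raeymaekers} showed by a radial integration that localized CTCs require a violation of the energy conditions. In $3+1$ dimensions the relation has been examined for particular metrics \cite{gutti}. Cunha, Berti and Herdeiro \cite{cunha}, assuming that there are no CTCs, related the null energy condition to the second derivatives of the photon potential at a light ring.

We prove two results in $3+1$ dimensions. Theorem 1 states that a regular body with a circular metric has no CTCs if it obeys the null energy condition. This extends Bock's conclusion for the disk to all radii, all field strengths and general matter. Theorem 2 states that without circularity, or without trivial topology, the conclusion fails. An ordinary star can be altered inside an arbitrarily thin ring so that every event can be reached from every other by a future-directed timelike curve, while the space-time remains smooth and complete and obeys the dominant and strong energy conditions. To our knowledge these are the first complete, asymptotically flat, four-dimensional space-times with CTCs that obey these conditions. Quantization of the time gap does not avoid their CTCs.

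\section{THE TIME GAP AND THE LIGHT CONES}
We use signature $(-+++)$ and units in which $8\pi T=\Ric-\frac12Rg$. Consider a space-time with commuting Killing fields $\xi=\partial_t$ and $\psi=\partial_\phi$, where $\phi$ has period $2\pi$. Where $\xi$ is timelike, the time gap around a circle generated by $\psi$ is
\begin{equation}\label{gap}
\Delta t=-2\pi\,\frac{g(\xi,\psi)}{g(\xi,\xi)}.
\end{equation}
Following \cite{bock}, we call the circle \emph{quantized} if $|\Delta t|=nt^\ast$ for an integer $n$. The constant $t^\ast>0$ is arbitrary. We use it only to select circles, and make no periodic identification of $t$.

Let $G$ be the $2\times2$ matrix of scalar products of $\xi$ and $\psi$, and let $W^2=-\det G$. By a \emph{regular body} we mean a metric on $\R\times\R^3$ that is invariant under the standard time translations and rotations about an axis, tends to the Minkowski metric at spatial infinity, and has $W^2>0$ off the axis. The last condition says that the orbits of the symmetry group are timelike surfaces. It excludes Killing horizons of $\xi+\Omega\psi$ but allows ergoregions. The metric is \emph{circular} if off the axis it can be written
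\begin{equation}\label{circ}
g=G_{AB}\,dx^Adx^B+h,\qquad x^A=(t,\phi),
\end{equation}
with $h$ a Riemannian metric on the two-dimensional space of orbits. This is the usual form for a body without meridional flows.

Consider a simply connected part of the orbit space of (\ref{circ}) on which $W>0$. Fix a unit of length and put
\[
\ell(\theta)=\psi\cos\theta+\xi\sin\theta,\qquad m(\theta)=-\psi\sin\theta+\xi\cos\theta .
\]
There are continuous real functions $\theta_-<\theta_+<\theta_-+\pi$ such that $\ell(\theta)$ is timelike exactly when $\theta\in(\theta_-,\theta_+)$ modulo $\pi$. Unlike the angular velocities of light, these angles stay finite however far the cones tilt. The field $\psi$ is spacelike exactly when $[\theta_-,\theta_+]$ contains no multiple of $\pi$.

We now derive an equation for $\theta=\theta_\pm$. Put $w=\pm W$ and $Z=g_{tt}+g_{\phi\phi}$. A rotation of the basis preserves the trace and determinant of $G$, and the $\theta$-derivative of $G(\ell,\ell)$ is $2G(\ell,m)$. Hence at the edges of the cone
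\[
G(\ell,\ell)=0,\qquad G(\ell,m)=w,\qquad G(m,m)=Z .
\]
Let $\nabla$ be the connection of $h$, and let a subscript $i$ denote a derivative on the orbit space. Differentiating the first two relations gives
\begin{equation}\label{Gi}
G_i(\ell,\ell)=-2w\theta_i,\qquad G_i(\ell,m)=w_i-Z\theta_i .
\end{equation}
The Killing components of the Ricci tensor of (\ref{circ}) have the standard form \cite{exact}
\begin{equation}\label{RAB}
(R_{AB})=-\frac1{2w}\nabla^i(wG_i)+\frac12G^iG^{-1}G_i .
\end{equation}
In the basis $(\ell,m)$ the matrix $G^{-1}$ has diagonal entries $-Z/w^2$ and $0$, and off-diagonal entries $1/w$. From (\ref{Gi}) we obtain
\begin{align*}
(G^iG^{-1}G_i)(\ell,\ell)&=-4\nabla w\cdot\nabla\theta,\\
[\nabla^i(wG_i)](\ell,\ell)&=-2\nabla\cdot(w^2\nabla\theta)-2w\nabla\theta\cdot(\nabla w-Z\nabla\theta).
\end{align*}
Substitution in (\ref{RAB}) gives, with $\ell_\pm=\ell(\theta_\pm)$,
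\begin{equation}\label{tilt}
\pm\nabla\cdot(W\nabla\theta_\pm)-Z|\nabla\theta_\pm|^2=8\pi T(\ell_\pm,\ell_\pm).
\end{equation}
Where $\nabla\theta_\pm=0$ this reduces to the light-ring relation of \cite{cunha}, and its one-dimensional analogue underlies \cite{raeymaekers}. What we shall use is that it holds at every point, whatever the signs of $g_{tt}$ and $g_{\phi\phi}$.

\section{ROTATING BODIES WITHOUT CTCs}
To include disks and shells, we allow the metric in this section to be \emph{piecewise smooth}. This means that it is continuous, and that away from finitely many exceptional points of the orbit space it is smooth up to each side of finitely many disjoint smooth arcs. The null energy condition is then imposed on the surface stress tensor $S$ as well. By (\ref{Gi}) and the junction condition \cite{israel}, the jump of the normal derivative across an arc satisfies
\[
\pm W[\partial_\perp\theta_\pm]=8\pi S(\ell_\pm,\ell_\pm)\ge0 .
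\]
The left side of (\ref{tilt}) is therefore nonnegative as a distribution away from the exceptional points.

Let $K$ be a closed topological disk in the orbit space on which $W>0$. Choose $C>\max_K|Z|/W$ and put $v=\exp(\pm C\theta_\pm)$. Then
\begin{equation}\label{sub}
\nabla\cdot(W\nabla v)\ge Cv\,(Z+CW)|\nabla\theta_\pm|^2\ge0 .
\end{equation}
Take $v_0>\max_{\partial K}v$ and $u=\max(v-v_0,0)$. Let $\omega$ be a Lipschitz function vanishing near the exceptional points. Testing (\ref{sub}) against $\omega^2u$ and using the Cauchy-Schwarz inequality gives
\[
\int_KW\omega^2|\nabla u|^2\le4\int_KWu^2|\nabla\omega|^2 .
\]
Let $\omega$ rise from $0$ to $1$, linearly in the logarithm of the coordinate distance, between distances $\sigma^2$ and $\sigma$ from each exceptional point. The right side is $O(1/|\ln\sigma|)$. Letting $\sigma\to0$ shows that $u$ is constant, and hence zero. Thus throughout $K$
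\begin{equation}\label{maxp}
\min_{\partial K}\theta_-\le\theta_-<\theta_+\le\max_{\partial K}\theta_+ .
\end{equation}
Suppose that $\psi$ is spacelike on $\partial K$. Since $\partial K$ is connected, we may shift both angles by one multiple of $\pi$ so that $0<\theta_-<\theta_+<\pi$ on $\partial K$. By (\ref{maxp}) the same holds in $K$. \emph{If $\psi$ is spacelike on the boundary of $K$, it is spacelike throughout $K$.}

Now consider a regular body. At a point of the axis, the metric on the transverse coordinate plane is rotation invariant, so it is a multiple of the Euclidean metric. The multiple is positive, because every plane in a Lorentzian space contains spacelike vectors. By continuity the transverse planes, which contain $\psi$, are spacelike near the axis. They are also spacelike near infinity. Hence $g_{\phi\phi}>0$ outside a compact subset of the open half-plane of orbits. Enclosing this subset in a rectangle $K$, we find $g_{\phi\phi}>0$ everywhere off the axis.

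The surfaces of constant $t$ in (\ref{circ}) are then spacelike, so $t$ is strictly monotonic on any timelike curve that misses the axis. The axis has codimension two, so a CTC could be perturbed to miss it. We have proved the following.

\begin{theorem}
A piecewise smooth, circular, regular body that obeys the null energy condition has $g_{\phi\phi}>0$ off the axis and contains no CTC. In particular no quantized circle meets a CTC, whatever the value of $t^\ast$.
\end{theorem}

Consider the rigidly rotating disk of dust \cite{nm,nkm}. For $0<\mu<\mu_0=4.629\ldots$, where $\mu$ is the relativistic parameter, the solution is circular, asymptotically flat and regular off the disk, and $W$ is the Weyl radius. Its source is a layer of dust of nonnegative density, whose rim is the one exceptional point. Theorem 1 shows that it has no CTC in this entire range, including the range $\mu>1.688\ldots$ in which there is an ergoregion. The distant region of CTCs that appears in the lowest-order expansion of \cite{bock} is absent from the exact solution.

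The Kerr-Newman metric escapes the theorem because its region $g_{\phi\phi}<0$ borders the ring singularity. The theorem does show that a circular regular body obeying the null energy condition cannot retain any part of that region in its external field.

\section{A CYLINDER WITH A WEAK EXTERNAL FIELD}\label{cyl}
We turn to the counterexamples. The first step is a cylinder within which the light cones turn completely over, although its field at unit radius is arbitrarily weak. It uses a vacuum solution of Lewis \cite{lewis}. Shells joining a flat interior to Lewis metrics were studied in \cite{dasilva}, and rotation was used to avoid exotic matter in cylindrical wormholes in \cite{bronnikov}. In our cylinder the cones turn in the plane of time and the \emph{length} of the cylinder, and the core is strongly boosted.

Call a symmetric tensor $\mathcal R$ \emph{strict} if
\[
\mathcal R(v,v)>0,\qquad \mathcal R(u,v)-\tfrac12(\tr\mathcal R)\,g(u,v)>0
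\]
for all nonzero future causal vectors $u,v$. A metric whose Ricci tensor is strict or zero at each point obeys the strong and dominant energy conditions. Sums and positive multiples of strict tensors are strict. Since the causal directions form a compact set, strictness survives small changes of $\mathcal R$ and $g$. For the Minkowski metric $\eta$, the tensor $\delta=\mathrm{diag}(1,1,1,1)$, which describes dust at rest, is strict.

Let $V=\R^3$ have basis $e_0,e_1,e_2$ and product $u\cdot v=-u^0v^0+u^1v^1+u^2v^2$. Write $u\otimes u$ for the map $v\mapsto(u\cdot v)u$. Given a smooth family $P(x)$ of self-adjoint maps of $V$ and a constant invertible matrix $A$, define
\begin{gather}
E'=PE,\qquad N'=(\tr P)N,\qquad E(0)=1,\quad N(0)=1,\nonumber\\
g_c=N^2dx^2+(EA\,dy)\cdot(EA\,dy),\qquad y=(y^0,y^1,\vartheta).\label{gc}
\end{gather}
The surfaces of constant $x$ are flat. In the orthonormal coframe $(EA\,dy,\ \nu=N\,dx)$ their shape operator is $P/N$. Since $(E^{-1}PE)'=E^{-1}P'E$, the Gauss, Codazzi and Riccati equations give
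\begin{equation}\label{ric}
N^2\Ric=\widehat{(-P')}+Q(P)\,\nu^2,\qquad Q(P)=(\tr P)^2-\tr P^2 .
\end{equation}
Here $\widehat D$ has tangential part $u\cdot Dv$, normal component $\tr D$, and no mixed part. Its trace is $2\tr D$, so its Einstein tensor is purely tangential. The tangential part of a nonzero causal vector is nonzero and causal. Hence $\widehat D$ is strict provided that
\begin{equation}\label{crit}
\tr D>0,\qquad v\cdot Dv>0,\qquad u\cdot Dv-(\tr D)\,u\cdot v>0
\end{equation}
for all nonzero future causal $u,v\in V$.

By (\ref{ric}), a constant $P$ with $Q(P)=0$ gives a vacuum. One choice is $P=3b\otimes b$ with $b\cdot b=1$. For another, identify the plane $\Pi$ of $e_0,e_1$ with $\mathbb C$ by $e_0=1$, $e_1=i$, and put $k_\pm=e_0\pm e_1$. For small $q>0$ let
\begin{equation}\label{L}
L=e_2\otimes e_2+p\,1_\Pi+\frac q2\,(k_-\otimes k_--k_+\otimes k_+),\qquad p=\sqrt{1-q^2}-1,
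\end{equation}
where $1_\Pi$ is the projection onto $\Pi$. This map fixes $e_2$ and acts on $\Pi$ as multiplication by $p+iq$. Thus $Q(L)=4p+2p^2+2q^2=0$. This is the Lewis vacuum.

To join the two vacua we need $D=3b\otimes b-L$ to satisfy (\ref{crit}). We treat two cases together:
\[
\text{(a)}\quad b_0=\sqrt8\,e_0+3e_2,\qquad\qquad\text{(b)}\quad b_0=e_1 .
\]
In both, $b_0\cdot b_0=1$ and $\lambda\equiv b_0\cdot k_+\ne0$. Let $b=Bb_0$, where $B$ is the boost with $Bk_\pm=\beta^{\mp1}k_\pm$, $Be_2=e_2$ and $\beta\ge1$. Then, uniformly in $\beta$,
\begin{equation}\label{boosted}
B^{-1}DB=D_0+\tfrac12q\beta^2\,k_+\otimes k_++O(q),\qquad D_0=3b_0\otimes b_0-e_2\otimes e_2 .
\end{equation}
We have $\tr D_0=2$ and $k_+\cdot D_0k_+=3\lambda^2>0$. Moreover
\[
k_+\cdot D_0v-2k_+\cdot v=-j\cdot v,\qquad j=2k_+-3\lambda b_0 .
\]
Since $j\cdot j=j\cdot k_+=-3\lambda^2$, the vector $j$ is future timelike. Thus $D_0$ satisfies the second inequality of (\ref{crit}) when $v=k_+$, and the third when $u$ or $v$ equals $k_+$.

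Normalize $u^0=v^0=1$, so that $u$ and $v$ range over a compact set. The traceless map $k_+\otimes k_+$ contributes nonnegative amounts to these two inequalities, and they vanish only in the cases just checked. Therefore $D_0+\Lambda k_+\otimes k_+$ satisfies (\ref{crit}) for some $\Lambda>0$. The inequalities survive a small perturbation, and then any increase in the coefficient of $k_+\otimes k_+$. They are also boost invariant. By (\ref{boosted}) there is a $q_0>0$ such that
\begin{equation}\label{range}
\widehat D\ \text{is strict whenever}\quad 0<q\le q_0,\quad\beta\ge1,\quad q\beta^2\ge2\Lambda .
\end{equation}

We now assemble the cylinder. Let $\chi$ be the smooth step that equals $0$ for $x\le0$, $1$ for $x\ge1$, and $[1+\exp(\frac1x-\frac1{1-x})]^{-1}$ in between. It satisfies $\chi'\ge\chi(1-\chi)$. Put
\[
f(x)=\tfrac12e^{x/2}\chi(x),\qquad F(x)=\int_0^xf .
\]
Then $0\le f\le2f'$, and $F=e^{x/2}-C_0$ for $x\ge1$, with $C_0$ a constant. Let $I=\mathrm{diag}(-1,1,1)$ as a map of $V$, so that $\widehat I=\delta$. For small $\varepsilon>0$ set $q=\varepsilon^2$ and
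\begin{equation}\label{profile}
P(x)=\begin{cases}
3b\otimes b, & x\le-X-\tau\quad\text{(core)},\\
3b\otimes b-\chi\!\left(\frac{x+X+\tau}{\tau}\right)D, & -X-\tau\le x\le-X\quad\text{(shell)},\\
L, & -X\le x\le0\quad\text{(Lewis zone)},\\
L-\varepsilon f(x)I, & 0\le x\le2\quad\text{(envelope)}.
\end{cases}
\end{equation}
This profile is smooth. We choose $\beta$ and $X$ below, subject to (\ref{range}) and $qX\ge2\pi$. The thickness $\tau$ is chosen last.

The core and the Lewis zone are empty. In the shell $Q(P)$ is a constant times $\chi(1-\chi)$, because $Q$ is quadratic and vanishes at both ends. In the envelope $Q(P)=-4p\varepsilon f-2\varepsilon^2f^2$. Equation (\ref{ric}) therefore gives, in the shell and the envelope respectively,
\[
N^2\Ric=\frac{\chi'}{\tau}\big(\widehat D+O(\tau)\big),\qquad
N^2\Ric=\varepsilon f'\big(\delta+O(\varepsilon)\big).
\]
For small $\varepsilon$ and then small $\tau$, the Ricci tensor is everywhere strict or zero.

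It remains to close the core smoothly. Let a nonzero vector $\psi\in\Pi$ be given, and identify $y\sim y+2\pi\psi$ and $y\sim y+2\pi e_2$. In the core put $r=N/3$, so that $dr=N\,dx$, and let a subscript $c$ mark values at $x=-X-\tau$. The map $EE_c^{-1}$ multiplies $b$ by $r/r_c$ and fixes $b^\perp$. Hence $\zeta=r_cE_c^{-1}b$ satisfies $E\zeta=rb$. Since $P$ is bounded independently of $\tau$, as $\tau\to0$ this vector tends to
\begin{equation}\label{zeta}
\zeta_0=\tfrac13e^{-(1+2p)X}e^{XL}b
=\tfrac13(b\cdot e_2)\,e^{-2pX}e_2+\tfrac13e^{-(1+p)X+iqX}\,1_\Pi b .
\end{equation}

In case (a) take $X=2\pi/q$ and $\beta=(2\Lambda/q)^{1/2}$. Then $b\cdot e_2=3$, $pX=O(q)$, and the last term of (\ref{zeta}) is exponentially small in $1/q$. Thus $\zeta=e_2+O(q)$ for small $\tau$. Let $A$ be the identity on $\Pi$, with $Ae_2=\zeta$.

In case (b) every $P(x)$ preserves $\Pi$ and the line of $e_2$, so $\zeta\in\Pi$. As $\beta\to\infty$, the complex number $b=Be_1$ tends to infinity with bounded argument. Define $X(\beta)$ by $|\zeta_0|=|\psi|$, using the complex modulus. Then $X(\beta)\to\infty$, so the argument of $\zeta_0$ tends continuously to infinity. Hence $\zeta_0=\psi$ for arbitrarily large $\beta$, and we choose such a $\beta$ satisfying (\ref{range}) and $qX\ge2\pi$. Let $A$ fix $e_2$ and act on $\Pi$ as multiplication by $\zeta/\psi$. For small $\tau$ this number is within $q$ of $1$.

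In both cases $A=1+O(\varepsilon^2)$, uniformly in $\psi$. The generator of one periodic angle $\varphi$ is mapped by $A$ to $\zeta$: it is $e_2$ in case (a) and $\psi$ in case (b). The core metric is therefore
\begin{equation}\label{core}
g_c=dr^2+r^2(d\varphi+\alpha)^2+\gamma ,
\end{equation}
where $\alpha$ is a constant one-form and $\gamma$ a constant Lorentzian metric in the other two Killing coordinates. In the coordinates $r\cos\varphi$, $r\sin\varphi$ this is smooth and nondegenerate at $r=0$, and we add that axis. The frame vector $e_0$ supplies a time orientation.

We shall need three further properties. First, in the envelope,
\[
EA=\mathrm{diag}(e^{\varepsilon F},e^{-\varepsilon F},e^{x-\varepsilon F})+O(\varepsilon^2),\qquad N=e^{x-\varepsilon F}+O(\varepsilon^2).
\]
Taking $(e^x,\vartheta)$ as polar coordinates and passing to Cartesian components, we obtain
\begin{equation}\label{weak}
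g_c=\eta-2\varepsilon F\,\delta+O(\varepsilon^2)\quad\text{in }C^2,\qquad0\le x\le2 .
\end{equation}

Second, at every point some Killing vector in $\Pi$ is timelike. Indeed $EA\,\Pi=\Pi$ for $x\ge-X$. In the shell $EA\,\Pi$ is close to $\Pi$ if $\tau$ is small. In the core, (\ref{core}) shows that the squared norm of a Killing vector cannot increase as $r$ decreases.

Third, in the Lewis zone
\begin{equation}\label{turn}
EAv=e^{(p+iq)x}Av\qquad(v\in\Pi),
\end{equation}
so each such vector makes at least one full turn relative to the light cone.

\section{A FINITE BODY WITH CTCs}
Let $g$ be a smooth, geodesically complete, circular regular body that obeys the dominant and strong energy conditions. Suppose that its Ricci tensor is strict on some orbit $\mathcal O$ off the axis. An example is Einstein's cluster \cite{einstein},
\begin{gather}
g=-e^{2\Phi}dt^2+\frac{dr^2}{1-2M/r}+r^2d\Omega^2,\label{star}\\
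M'=4\pi r^2\varrho,\qquad\Phi'=\frac{M}{r(r-2M)},\qquad M(0)=\Phi(\infty)=0 .\nonumber
\end{gather}
Take $\varrho\ge0$ smooth, compactly supported, equal to a positive constant near $r=0$, and so small that $M\le r/3$. The radial pressure vanishes and the tangential pressure is $\varrho M/[2(r-2M)]\le\varrho/2$, so $\Ric$ is strict wherever $\varrho>0$. The exterior is Schwarzschild. Conservation of energy bounds the coordinate velocity of each geodesic, so the metric is complete.

We shall insert the cylinder along $\mathcal O$. Choose coordinates $y^0,y^1$ linear in $t,\phi$, and coordinates $z^1,z^2$ on the orbit space, such that $\mathcal O$ is $z=0$ and $g=\eta$ there. Write $z^1+iz^2=se^{i\vartheta}$. The fields $\xi$ and $\psi$ become constant vectors in $\Pi$. We may assume that they are not perpendicular in the Euclidean sense. Indeed, a boost makes their Euclidean product proportional to $c^2\xi^+\psi^++c^{-2}\xi^-\psi^-$ in null components, and this is not zero for all $c$, since $\psi$ is spacelike by Theorem 1.

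The cylinder is straight and $\mathcal O$ is curved. To absorb the difference we first concentrate matter near $\mathcal O$, in the spirit of the Gromov-Lawson construction for positive scalar curvature \cite{gl}. For $0<\kappa\le1$ and $0<a\ll s_0$, define on $s\ge a$
\begin{equation}\label{g1}
g_1=g-2U\delta,\qquad U=\kappa\,[1-\chi(2s/s_0-1)]\,(\sqrt s-C_0\sqrt a).
\end{equation}
This equals $g$ for $s\ge s_0$. On $a\le s\le s_0/2$ we have $\partial^lU=O(\kappa s^{1/2-l})$ for $l=0,1,2$, and $g_1-\eta=O(s^{1/2})$, uniformly in $a$ and $\kappa$.

The Ricci tensor of the perturbation $-2U\delta$, linearized about $\eta$, is $(\Delta U)\delta$, where the flat Laplacian is $\Delta U=\kappa s^{-3/2}/4$. The other terms of $\Ric[g_1]-\Ric[g]$ are bounded by a constant times
\[
s^{1/2}|\partial^2U|+|\partial U|^2+|\partial U|+|U|=O(\kappa/s).
\]
Consequently
\begin{equation}\label{ric1}
\Ric[g_1]=\Ric[g]+\frac\kappa4s^{-3/2}\big(\delta+O(s^{1/2})\big),\qquad a\le s\le s_0/2 .
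\end{equation}
Fix $s_0$ so small that both terms are strict with respect to $g_1$, and that $\Ric[g]$ is strict with respect to $g$ for $s\le2s_0$. On $s_0/2\le s\le s_0$ we have $g_1-g=O(\kappa)$ in $C^2$, so a small $\kappa$ preserves strictness there too. With $s_0$ and $\kappa$ now fixed, $\Ric[g_1]$ is strict on $a\le s\le s_0$ for all small $a$.

Put $\varepsilon=\kappa\sqrt a$. Divide all four coordinates by $a$ and the metric by $a^2$, which does not affect strictness, and set $x=\ln(s/a)$. On $1\le x\le2$ we have $U=\varepsilon F$, and the rescaled background is $\eta+O(a)=\eta+O(\varepsilon^2)$ in $C^2$. Thus $g_1$ has the same expansion (\ref{weak}) as the cylinder built with this $\varepsilon$ and the rescaled $\psi$. Define
\begin{equation}\label{glue}
\tilde g=[1-\chi(x-1)]\,g_c+\chi(x-1)\,g_1 ,
\end{equation}
so that $\tilde g=g_c$ for $x\le1$ and $\tilde g=g_1$ for $x\ge2$. In between, $\tilde g$ also has the expansion (\ref{weak}). Hence
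\[
\Ric[\tilde g]=\frac\varepsilon4e^{-3x/2}\,\delta+O(\varepsilon^2),\qquad1\le x\le2,
\]
which is strict for small $a$. Undoing the rescaling, we obtain a smooth metric that is invariant under $\xi$ and $\psi$, obeys both energy conditions everywhere, and equals $g$ for $s\ge s_0$. At each point of the altered tube some combination of $\xi$ and $\psi$ is timelike: for $x\le1$ this was shown in Section \ref{cyl}, and for $x\ge1$ the metric is close to $\eta$.

In case (a) the angle that closes at the core is $\vartheta$, as in the original tube. After a change of radial coordinate, $\tilde g$ is therefore a regular body on $\R\times\R^3$. In case (b) the angle that closes is $\phi$. This surgery turns space into $\R^3\#(S^1\times S^2)$, and the orbit space acquires a hole bounded by a second axis. Both terms of (\ref{glue}) then have the block form (\ref{circ}), so $\tilde g$ is circular.

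Next we verify completeness. The closed tube inside $s=2s_0$ is compact modulo time translations, so it is covered by finitely many invariant sets on each of which a fixed combination of $\xi$ and $\psi$ is uniformly timelike. For a geodesic with tangent $v$, the constants $\tilde g(v,\xi)$, $\tilde g(v,\psi)$ and $\tilde g(v,v)$ then bound $v$ throughout the tube, in any invariant Riemannian metric. In a finite affine interval the geodesic can therefore cross the collar $s_0\le s\le2s_0$ only finitely often. Eventually it either stays in the tube with bounded velocity, or stays where $\tilde g$ equals the complete metric $g$. In both cases it can be continued.

We now locate the quantized circles. In the Lewis zone a vector $v\in\Pi$ is timelike when the line through $EAv$ is within $\pi/4$ of the real axis. By (\ref{turn}), the lines of $EA\xi$ and $EA\psi$ rotate together through at least $2\pi$. They are distinct and not perpendicular, since $A$ preserves angles in $\Pi$. Hence there is an interval of $x$ on which both $\xi$ and $\psi$ are timelike, and at one end of which $\xi$ becomes null while $\psi$ remains timelike. At that end $\tilde g(\xi,\psi)\neq0$, so the gap (\ref{gap}) diverges. By continuity $|\Delta t|$ takes every sufficiently large value on circles that are CTCs.

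Finally, we show that the violation of chronology is global. For orbits off the axes write $\mathcal O_1\prec\mathcal O_2$ if a future-directed timelike curve runs from $\mathcal O_1$ to $\mathcal O_2$. By symmetry either endpoint can be prescribed, so the relation is transitive. It is reflexive because the orbits are timelike. Since chronological futures and pasts are open, each orbit is related in both directions to all nearby orbits, and hence to all orbits by connectedness.

Let $\mathcal O_\ast$ be an orbit on which $\psi$ is timelike. For any $t_0,\phi_0$, the vector $t_0\xi+(\phi_0+2\pi l)\psi$ is future timelike on $\mathcal O_\ast$ for a large integer $l$ of suitable sign. Thus any point of $\mathcal O_\ast$ can be reached from any other. Any two events off the axes can now be joined by way of $\mathcal O_\ast$. So can events on an axis, since they have off-axis events in their past and future. We have proved the following.

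\begin{theorem}
Let $g$ be a smooth, geodesically complete, circular regular body that obeys the dominant and strong energy conditions, with strict Ricci tensor on an orbit $\mathcal O$ off the axis; for example, the star (\ref{star}). It can be altered within any invariant neighborhood of $\mathcal O$ to give a smooth, time-oriented, stationary and axisymmetric space-time such that:
\begin{enumerate}
\item the dominant and strong energy conditions hold everywhere;
\item all geodesics are complete;
\item any event can be joined to any other, and to itself, by a future-directed timelike curve;
\item for every $t^\ast>0$ and all sufficiently large $n$, some circle with $|\Delta t|=nt^\ast$ is a CTC.
\end{enumerate}
The new space-time may be taken to be either (a) a regular body on $\R^4$, or (b) circular, with $W^2>0$ off the axes and with spatial topology $\R^3\#(S^1\times S^2)$.
\end{theorem}

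\section{DISCUSSION}
The two theorems answer the question raised in \cite{bock} for nonsingular isolated bodies. For circular bodies on $\R^3$ the quantized radii always avoid CTCs, because the null energy condition leaves none to avoid. Example (a) keeps every hypothesis of Theorem 1 except circularity, and example (b) keeps every one except the topology. In both, infinitely many quantized circles are timelike. Quantization of the time gap therefore does not protect chronology, even when it is combined with asymptotic flatness, completeness and the classical energy conditions.

Example (b) also shows where the proof of Theorem 1 uses the topology. The boundary of its orbit space has two components. The field $\psi$ is spacelike near each, but the cones turn over in between, so the angles $\theta_\pm$ cannot be placed in $(0,\pi)$ near both at once.

Tipler's suggestion receives a similarly divided answer. A finite cylinder with a circular, horizon-free field and ordinary topology is never a time machine if it obeys the null energy condition, however long it is and however fast it spins. A finite body of positive energy can nevertheless be one, and its external field can be exactly that of a static star. This does not conflict with the creation theorems \cite{tipler76,hawking,grahamolum}, since a space-time with property 3 has no partial Cauchy surface.

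The construction has limitations. The stress tensor is defined by Einstein's equations, so it is conserved, but we have not derived it from an equation of state or a field theory. The ratio of the outer to the inner radius of the Lewis zone is exponentially large in $1/q$. We make no claim about stability or quantum effects. It also remains open whether such a body exists with $\xi$ timelike everywhere.

\begin{thebibliography}{99}
\bibitem{bock} R.~D. Bock. Radial quantization in rotating space-times. arXiv:gr-qc/0603037, 2006.
\bibitem{ruggiero} M.~L. Ruggiero. arXiv:2309.00994, 2023.
\bibitem{vanstockum} W.~J. van Stockum. {\em Proc. Roy. Soc. Edinburgh}, 57:135, 1937.
\bibitem{godel} K.~G\"odel. {\em Rev. Mod. Phys.}, 21:447, 1949.
\bibitem{carter} B.~Carter. {\em Phys. Rev.}, 174:1559, 1968.
\bibitem{tipler74} F.~J. Tipler. {\em Phys. Rev. D}, 9:2203, 1974.
\bibitem{tipler76} F.~J. Tipler. {\em Phys. Rev. Lett.}, 37:879, 1976.
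\bibitem{hawking} S.~W. Hawking. {\em Phys. Rev. D}, 46:603, 1992.
\bibitem{grahamolum} N.~Graham and K.~D. Olum. {\em Phys. Rev. D}, 76:064001, 2007.
\bibitem{kontou} E.-A. Kontou and K.~Sanders. arXiv:2003.01815, 2020.
\bibitem{ori05} A.~Ori. {\em Phys. Rev. Lett.}, 95:021101, 2005.
\bibitem{ori07} A.~Ori. {\em Phys. Rev. D}, 76:044002, 2007.
\bibitem{krasnikov} S.~V. Krasnikov. arXiv:gr-qc/9702031, 1997.
\bibitem{fermi} D.~Fermi and L.~Pizzocchero. arXiv:1803.08214, 2018.
\bibitem{menotti} P.~Menotti and D.~Seminara. arXiv:hep-th/9212078, 1992.
\bibitem{raeymaekers} J.~Raeymaekers. arXiv:1106.5098, 2011.
\bibitem{gutti} S.~Gutti, S.~Kulkarni, and V.~Prasad. arXiv:2108.04117, 2021.
\bibitem{cunha} P.~V.~P. Cunha, E.~Berti, and C.~A.~R. Herdeiro. {\em Phys. Rev. Lett.}, 119:251102, 2017.
\bibitem{exact} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers, and E.~Herlt. {\em Exact Solutions of Einstein's Field Equations}. Cambridge University Press, second edition, 2003.
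\bibitem{israel} W.~Israel. {\em Nuovo Cimento B}, 44:1, 1966.
\bibitem{nm} G.~Neugebauer and R.~Meinel. {\em Phys. Rev. Lett.}, 75:3046, 1995.
\bibitem{nkm} G.~Neugebauer, A.~Kleinw\"achter, and R.~Meinel. Relativistically rotating dust. arXiv:gr-qc/0301107.
\bibitem{lewis} T.~Lewis. {\em Proc. Roy. Soc. London A}, 136:176, 1932.
\bibitem{dasilva} M.~F.~A. da Silva, L.~Herrera, N.~O. Santos, and A.~Z. Wang. arXiv:gr-qc/0206019, 2002.
\bibitem{bronnikov} K.~A. Bronnikov and V.~G. Krechet. arXiv:1807.03641, 2018.
\bibitem{einstein} A.~Einstein. {\em Ann. of Math.}, 40:922, 1939.
\bibitem{gl} M.~Gromov and H.~B. Lawson. {\em Ann. of Math.}, 111:423, 1980.
\end{thebibliography}

\end{document}
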